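\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sew}{\mathrm{sew}}
\newcommand{\surf}[1]{\langle\Sigma;#1|}
\newenvironment{statement}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{2.5cm}
{\Large\bf Quantum action for heterotic and type II\\[2mm]
string field theory without spurious poles}
\vskip 2.5cm
{\bf Abstract}
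\end{center}
\noindent
We construct a quantum master action for heterotic string field theory whose
products are exactly cyclic and obey the quantum $L_\infty$ relations. We prove
that none of its vertices and none of its Feynman graphs, at any genus, meets a
spurious pole. The main tool is an inequality between the Laurent modes of the
superghost $\gamma$ at the punctures. It excludes spurious poles, it can be
achieved on any compact family of pole-free surfaces by adding stubs, and it is
preserved, with the same constant, by NS and R sewing. This allows the
picture-changing operators and the stubs to be chosen together, by induction on
the dimension of moduli space. The construction applies to the restricted
Hilbert space, to Sen's formulation, and to type II strings. The choices made in
the induction change the action by canonical transformations. On-shell
amplitudes with any number of loops and legs agree with the first-quantized
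ones, up to boundary terms at degenerate surfaces.
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

String field theory builds world-sheets from a fixed set of vertices and a
propagator. It thereby gives an off-shell definition of string perturbation
theory, in which mass renormalization and vacuum shifts can be treated as in
quantum field theory. Any datum chosen on a vertex is inherited by infinitely
many Feynman graphs, and it has to be acceptable on all of them.

For the closed bosonic string the data are local coordinates. The quantum
Batalin-Vilkovisky (BV) equation then says that the products form a quantum
$L_\infty$ algebra \cite{Zwiebach,Markl}, and hyperbolic geometry provides exact
vertices \cite{CZ}. Superstring vertices also carry picture-changing operators
(PCOs) \cite{FMS}. At tree level these can be distributed algebraically
\cite{EKSclosed,KShet,KSII}. In loops, superghost correlators have spurious poles
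whose location depends on the whole surface \cite{VV}, so that pole-free vertices
may give singular graphs.

Gen, Kunitomo and Totsuka recently extended the algebraic method to the quantum
heterotic theory in the restricted Hilbert space \cite{GKT}. They assume a
triangulation of the bosonic moduli space and the absence of spurious poles, and
obtain products obeying the quantum $L_\infty$ relations. Cyclicity, which the BV
equation also requires, is left open, as is the type II case. Their comparison
with first-quantized amplitudes covers the one-loop two-point functions.

The geometric approach has a related gap. Sen's master action \cite{SenBV} takes
as input vertices with PCO distributions compatible with sewing. Vertical
integration \cite{SenOff,SW,EK} avoids spurious poles on a family of surfaces
where the PCOs can be chosen freely, but in a graph with propagators they are
already fixed. It was argued in section 3.7 of \cite{review} that long stubs
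remove the poles from such graphs, because they improve the convergence of the
sum over intermediate states. This was checked for the one-loop tadpole in
\cite{EKStad}. Two points stand between this argument and a proof. One stub
length must serve for all the graphs containing a given vertex. Moreover,
lengthening a stub moves the boundaries of the higher vertices, whose PCOs and
stubs must then be chosen again. Hyperbolic vertices with PCOs, which need
corrections near their boundaries, were proposed in \cite{Pius}. Vertices in
supermoduli space were studied in \cite{JM} and shown to exist as chains in
\cite{MZ}. We are not aware of a proof that PCO vertices exist for which all
Feynman graphs are free of spurious poles.

In this paper we give such a proof. We assume only the standard BRST and sewing
properties of the world-sheet theory, stated as (W1) and (W2) in
Section~\ref{sec:worldsheet}.

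\begin{statement}{Main result}
For heterotic and type II strings, both in the restricted Hilbert space and in
Sen's formulation, there are vertices at all genera and multiplicities with the
following properties.
\begin{enumerate}
\item They are exactly cyclic and solve the quantum BV equation.
\item No vertex and no Siegel-gauge Feynman graph meets a spurious pole. At
finite Schwinger parameters all sums over intermediate states, grouped by level,
converge absolutely.
\item Different choices in the induction that defines them give actions related
by canonical transformations.
\item All on-shell amplitudes agree with those of the first-quantized
prescription of \cite{SW}, up to boundary terms at degenerate surfaces.
\end{enumerate}
\end{statement}

\noindent
In the restricted heterotic theory our fields and kinetic term are those of
\cite{GKT}, but the products are constructed differently.

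Section~\ref{sec:review} reviews the quantum $L_\infty$ structure and the
correlators with PCOs. Section~\ref{sec:sewing} introduces the inequality that
controls spurious poles and proves that sewing preserves it. In
Section~\ref{sec:construction} we construct the vertices, first in simple cases
and then in general. Section~\ref{sec:amplitudes} treats the amplitudes, and
Section~\ref{sec:discussion} discusses the limits of the result. Three
appendices contain the derivations concerning superghost correlators, the
extension of PCO distributions, and the relation between the two Ramond PCOs.

\section{Heterotic string field theory and its quantum $L_\infty$ structure}
\label{sec:review}

We treat the heterotic string until Section~\ref{sec:typeII}.

\subsection{Quantum action}

Let
\begin{equation}
\cH=\cH_{\rm NS}^{(-1)}\oplus\cH_{\rm R}^{(-1/2)},\qquad
\widetilde\cH=\cH_{\rm NS}^{(-1)}\oplus\cH_{\rm R}^{(-3/2)}
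\end{equation}
be the GSO-projected small Hilbert spaces in the indicated pictures, with
$b_0^-=L_0^-=0$. We write $\pi^0$ and $\pi^1$ for the NS and R projectors. The odd
symplectic form $\omega$ pairs the two spaces. Its inverse, the reflector
$\omega^{-1}\in\widetilde\cH\otimes\cH$, is BRST closed. For an operator
$A:\widetilde\cH\to\cH$, let $\theta[A]\in\cH^{\wedge2}$ be the graded symmetric part of
$(A\otimes\id)\,\omega^{-1}$. Then
\begin{equation}\label{Qtheta}
Q\,\theta[A]=\theta\big[[Q,A]\big].
\end{equation}
On the symmetric algebra $\mathcal{SH}$, a boldface element of $\cH^{\wedge2}$ denotes wedge
multiplication by that element, and $\bd Q$ is the sum of $Q$ over all factors.
The multiplication operators graded commute with each other, and the commutator
of $\bd Q$ with multiplication by $\theta[A]$ is multiplication by $Q\theta[A]$.

Two PCOs are used in the Ramond propagator. Sen's formulation \cite{SenBV} uses
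the zero mode $X_0=[Q,\xi_0]$ of the local PCO $X(z)$. The restricted formulation
\cite{KO,EOT} uses
\begin{equation}\label{Xdef}
X=G_0\delta(\beta_0)+b_0\delta'(\beta_0)=[Q,\Xi],
\end{equation}
where $\Xi$ acts on $\cH_{\rm R}^{(-3/2)}$ as the step function ${\rm H}(\beta_0)$. Both are BPZ even and
commute with $b_0^\pm$ and $L_0^\pm$. Put
\begin{equation}
\cG_0=\pi^0+X_0\pi^1,\qquad \cG=\pi^0+X\pi^1,\qquad
\Theta_0=\theta[\cG_0],\qquad \Theta=\theta[\cG].
\end{equation}
The restricted space is $\cH^{\rm res}=\cG\widetilde\cH$, with symplectic form
$\Omega(\cG A,B)=\omega(A,B)$. It is preserved by $Q$ and contains both legs of $\Theta$.

We describe the interactions by graded symmetric $n$-linear forms $V_{g,n}$ on
$\cH$, with $n\ge1$ and $2g-2+n>0$. The action on $\cH^{\rm res}$ is
\begin{equation}\label{action}
S=\frac12\Omega(\Phi,Q\Phi)+V(\Phi),\qquad
V(\Phi)=\sum_{g,n}\frac{\hbar^g}{n!}V_{g,n}(\Phi,\dots,\Phi).
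\end{equation}
Field-independent terms are dropped throughout. Regard $Z=e^{V/\hbar}$, through its
Taylor coefficients, as a linear form on $\mathcal{SH}$. The action solves the quantum BV
equation if
\begin{equation}\label{QME}
Z\,(\bd Q+\hbar\bd\Theta)=0 .
\end{equation}
The connected part of this equation is
\begin{equation}\label{QMEcomp}
V_{g,n}\bd Q+V_{g-1,n+2}\bd\Theta
+\frac12\sum_{\substack{g_1+g_2=g\\ n_1+n_2=n+2}}\{V_{g_1,n_1},V_{g_2,n_2}\}_\Theta=0,
\end{equation}
where the bracket joins two vertices by $\Theta$ and sums over the distributions of
the external states. With $\Theta_0$ in place of $\Theta$, it is the condition for Sen's
action to solve the quantum BV equation.

The string products are $L_{0,1}=Q$ and
\begin{equation}\label{products}
L_{g,n}=\cG\tilde L_{g,n},\qquad
\omega\big(\Phi_0,\tilde L_{g,n}(\Phi_1,\dots,\Phi_n)\big)
=(-1)^{\Phi_0}V_{g,n+1}(\Phi_0,\dots,\Phi_n).
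\end{equation}
The graded symmetry of $V_{g,n+1}$ is the cyclicity of $L_{g,n}$ with respect to $\Omega$.
Removing $\Phi_0$ from \eqref{QMEcomp} and applying $\cG$ gives the quantum $L_\infty$
relations. In the coalgebra notation \cite{Markl,GKT}, these two properties give
the two components of
\begin{equation}\label{qL}
[\bd L+\hbar\bd\Theta,\bd L+\hbar\bd\Theta]=0 .
\end{equation}
It therefore suffices to solve \eqref{QME} with symmetric forms.

\subsection{World-sheet correlators with PCOs}\label{sec:worldsheet}

A spin surface $\Sigma$ of genus $g$ with $n=n_{\rm NS}+n_{\rm R}$ punctures needs
\begin{equation}
K=2g-2+n_{\rm NS}+\tfrac12n_{\rm R}
\end{equation}
PCOs. In a local coordinate $\zeta$ at a puncture, expand
\begin{equation}\label{modes}
\gamma=\sum_r a_r\,\zeta^r\Big(\frac{d\zeta}{\zeta}\Big)^{-1/2},\qquad
r\in\mathbb Z+\tfrac12\ \ ({\rm NS}),\qquad r\in\mathbb Z\ \ ({\rm R}).
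\end{equation}
The vacua of pictures $-1$ and $-1/2$ both impose $a_r=0$ for $r<0$. Fields with this
behavior are sections of a line bundle $\cR$ of degree $g-1-K<0$. Hence $\gamma$ has no
zero mode, and $\beta$ has $K$ zero modes $\phi_1,\dots,\phi_K$.

A \emph{configuration} is a set of $K$ points $y_a$ away from the punctures. We call
it \emph{regular} if
\begin{equation}\label{regular}
\det\phi_b(y_a)\neq0 .
\end{equation}
By Serre duality, this means that the points are distinct and that
$\cR(\sum_ay_a)$ has no holomorphic section. Spurious poles lie where
\eqref{regular} fails \cite{VV,SW}.

Now let $\Sigma$ vary over a parameter space $B$. A \emph{site} $y$ is either a point or a
circle with a uniform angular measure, away from the punctures, which varies
over an open subset of $B$. Let $\xi_y$ be the value or the average of $\xi$ on the site,
and let $X_y=(Q-d)\xi_y$, where $d$ is the exterior derivative on $B$. For a point this
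is the usual insertion $X(y)-dy\,\partial\xi(y)$. For a circle $|z|=1$ in a sewing
coordinate it is $X_0$.

A \emph{block} is a product $O_1\cdots O_K$ in which each factor has the form $X_y$ or
$\xi_y-\xi_{y'}$. Its configurations are obtained by selecting, for each $a$, one point
from the sites in $O_a$. A block is regular if all its configurations are. A regular
block has nonsingular correlators; this fact from \cite{SW} is derived in
Appendix~\ref{app:ghost} in the generality we need.

An \emph{insertion} $\cO$ is an expression that is locally a finite sum of regular
blocks, with differential forms on $B$ as coefficients. We treat the $X_y$ as even
symbols and the $\xi_y$ as odd symbols, and define
\begin{equation}
D=\sq-d,\qquad \sq\,\xi_y=X_y,\qquad \sq X_y=0 .
\end{equation}
Here $\sq$ is an odd derivation and $d$ now acts on the coefficients only. Let
$\epsilon(\cO)$ be the form obtained by setting $X_y=1$ and $\xi_y=0$. A \emph{PCO distribution} is an
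insertion
\begin{equation}\label{distribution}
\cO=\sum_{k=0}^K\cO_k,\qquad D\cO=0,\qquad \epsilon(\cO)=1,
\end{equation}
where $\cO_k$ has $k$-form coefficients and $k$ factors $\xi_y-\xi_{y'}$. This is an algebraic
form of the smooth vertical integration in section 5 of \cite{SW}.

Given local coordinates up to phases, let $\surf{\cO}$ be the correlator with $\cO$ and
the usual $b$-ghost insertions. It is a differential form on $B$ with values in the
$n$-linear forms on $\cH$. We use the following standard properties of a consistent
background \cite{SenOff,review,EK,Witten}.
\begin{itemize}
\item[(W1)] The BRST identity holds. In the conventions of Eq.~(2.35) of \cite{EK},
\begin{equation}\label{BRST}
(-1)^{\cO}\surf{\cO}\bd Q=-d\surf{\cO}-\surf{D\cO}.
\end{equation}
\item[(W2)] For the matter and $bc$ systems, the sum over intermediate states
converges to the correlator on the sewn surface whenever the sewing annuli are
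disjoint and free of insertions. The convergence is absolute and locally uniform,
and loop momentum integrals are included in this statement. The $\beta\gamma$ correlators
are the Gaussian integrals of Appendix~\ref{app:ghost}. If the unsewn surfaces are
regular, the $\beta\gamma$ state sum gives their expansion for sufficiently small plumbing
parameters. The normalizations and the weights of spin structures are such that
the twist integral and the sum over spin structures produce $\omega^{-1}$.
\end{itemize}
Nothing is assumed about the $\beta\gamma$ state sum at finite plumbing parameters.

\section{Spurious poles under sewing}\label{sec:sewing}

\subsection{Contractive configurations}\label{sec:contractive}

Regularity is not preserved by sewing, and no stub length fixed in advance
repairs this. Take the sphere with NS punctures at $x=0$, at $x=\infty$ and at the $K$-th
roots of unity $x_a$. Put the PCOs at $y_a=x_a/2$. This is regular, because a line
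bundle of degree $-1$ has no sections. Sew $0$ to $\infty$ by $x\sim qx$, and consider
\begin{equation}
\gamma=x^{1/2}\prod_{a=1}^K\frac{\vartheta(x/x_a)}{\vartheta(x/y_a)}
\Big(\frac{dx}{x}\Big)^{-1/2},\qquad
\vartheta(x)=\prod_{m\ge0}(1-q^mx)(1-q^{m+1}/x).
\end{equation}
Under $x\to qx$ this field is multiplied by $2^Kq^{1/2}$. At $q=4^{-K}$ it is therefore a
zero mode for one of the spin structures. With local coordinates $e^\Lambda x$ and
$e^\Lambda/x$, the propagator covers $|q|\le e^{-2\Lambda}$, and the graph meets the spurious locus
unless $\Lambda>K\log2$.

We thus need a stronger condition. Let $z_i$ be the local coordinates used in the
Feynman rules, and put $\zeta_i=z_i/3$. Suppose that the closed discs $|\zeta_i|\le1$ are
embedded, are disjoint, and contain none of the distinct points $y_a$. Let $\Sigma^\circ$ be
the complement of the open discs. For $\gamma$ holomorphic near $\Sigma^\circ$ except for simple
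poles at the $y_a$, use \eqref{modes} on each circle $|\zeta_i|=1$ to define
\begin{equation}
E_+(\gamma)=\sum_i\sum_{r\ge0}|a_{i,r}|^2,\qquad
E_-(\gamma)=\sum_i\sum_{r<0}|a_{i,r}|^2 .
\end{equation}
The Ramond zero modes are counted in $E_+$. We call the configuration
\emph{contractive} if the discs are as above and every such $\gamma$ obeys
\begin{equation}\label{contractive}
E_+(\gamma)\le\tfrac12E_-(\gamma).
\end{equation}
A contractive configuration is regular. Indeed, a section of $\cR(\sum y_a)$ has $E_-=0$,
hence $E_+=0$, and so vanishes. A block is called contractive if all its
configurations are.

\begin{statement}{Stub lemma}
(a) Adding stubs, $z_i\to e^{\Lambda_i}z_i$ with $\Lambda_i\ge0$, preserves contractivity.
(b) A compact family of surfaces with regular configurations becomes contractive
when sufficiently long stubs are added.
\end{statement}

A field $\gamma$ on the surface with stubs restricts to the original $\Sigma^\circ$, and its
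coefficients in the new coordinates are $e^{-r\Lambda_i}a_{i,r}$. So $E_+$ does not increase,
while $E_-$ grows at least by the factor $e^{\min\Lambda_i}$. This proves (a).

For (b), first add stubs so that the discs are disjoint and avoid the $y_a$
throughout the family. By the scaling just found, it is enough to show
$E_+\le CE_-$ with a uniform $C$. The bundle $\cR(\sum y_a)$ has degree $g-1$ and no
sections. It therefore has a Szeg\H{o} kernel $S$, whose only singularity is a simple
pole on the diagonal and which depends continuously on the parameters \cite{Fay}.
On the product of the $i$-th and $j$-th discs,
\begin{equation}
S=\frac{\delta_{ij}}{\zeta-\zeta'}+S_{ij}(\zeta,\zeta'),
\end{equation}
with $S_{ij}$ holomorphic. Cauchy's formula expresses $\gamma$ as the integral of $S\gamma$ over
$\partial\Sigma^\circ$. The first term reproduces the modes with $r<0$. The second term
annihilates the modes with $r\ge0$, and its output contains only such modes. Hence
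$E_+\le n^2\max|S_{ij}|^2E_-$, and the maximum is finite on a compact family.

\subsection{Sewing in the NS and R sectors}

Stubs do not suppress the Ramond zero modes, so the PCO in the propagator must be
taken into account. We join two punctures of the same type, with coordinates $\zeta$
and $\zeta'$, through a \emph{neck} with coordinate $w$:
\begin{equation}\label{neck}
\zeta=p\,w,\qquad \zeta'=p'/w,\qquad 0<|p|,|p'|\le\tfrac25 .
\end{equation}
An NS neck is empty. An R neck carries, on $|w|=1$, the operator
\begin{equation}\label{neckop}
\delta(\beta_0+\kappa\hat\beta),\qquad \hat\beta=\sum_{m\ne0}\beta_m,\qquad 0\le\kappa\le1 .
\end{equation}
For $\kappa=1$ this is the delta function contained in a local PCO at $w=1$. For $\kappa=0$
it is the one contained in $X$.

The sewn surface has $K$ delta functions $\delta(\beta[u_a])$, where each $u_a$ is a linear
functional of $\beta$. We call it regular if $\det\phi_b[u_a]\ne0$. The determinant vanishes
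exactly when a nontrivial combination $\sum\nu_au_a$ annihilates all zero modes of $\beta$.
By Serre duality, this happens exactly when
\begin{equation}\label{source}
\bar\partial\gamma=\sum_a\nu_au_a
\end{equation}
has a solution in $\cR$ with some $\nu_a\neq0$.

\begin{statement}{Sewing theorem}
Let a connected surface be obtained from any number of surfaces with contractive
configurations, by joining any pairs of punctures through necks \eqref{neck},
\eqref{neckop}. Then it is regular. If it has a puncture and all R necks have
$\kappa=1$, its configuration is again contractive.
\end{statement}

Let $\gamma$ solve \eqref{source} outside the discs of the remaining punctures. Consider
one neck, and let $a_r$ and $a'_r$ be the coefficients of $\gamma$ at its two ends. We use the
frame $(dw/w)^{-1/2}$ at both ends, which changes the coefficients only by phases.
Let $e_+$ and $e_-$ be the contributions of the two ends to $E_+$ and $E_-$. We first
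show
\begin{equation}\label{passive}
e_-\le e_+ .
\end{equation}

On an NS neck $\gamma$ is holomorphic. So $a_{-r}=(pp')^ra'_r$ and $a'_{-r}=(pp')^ra_r$ for
$r>0$, and \eqref{passive} follows.

On an R neck, write $\gamma=\sum_m f^\pm_mw^m(dw/w)^{-1/2}$ for $|w|\gtrless1$. The source
\eqref{neckop} produces the jumps $f_0^+-f_0^-=\nu$ and $f_m^+-f_m^-=\kappa\nu$ for $m\ne0$, with
some constant $\nu$. We have $a_m=p^{-m}f^+_m$ and $a'_m=p'^{-m}f^-_{-m}$. Therefore
$\nu=a_0-a'_0$, and for $m\ge1$
\begin{subequations}\label{Rneck}
\begin{align}
a_{-m}&=(pp')^ma'_m+\kappa\,p^m\,(a_0-a'_0),\\
a'_{-m}&=(pp')^ma_m-\kappa\,p'^m(a_0-a'_0).
\end{align}
\end{subequations}
The delta function lets the zero mode jump, so that the zero mode enters
\eqref{Rneck} only with small coefficients. Put $\varrho=2/5$ and $e_0=|a_0|^2+|a_0'|^2$.
The triangle inequality and $|a_0-a_0'|^2\le2e_0$ give
\begin{equation}
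\sqrt{e_-}\le\varrho^2\sqrt{e_+-e_0}+\frac{2\varrho}{\sqrt{1-\varrho^2}}\sqrt{e_0}.
\end{equation}
The Cauchy-Schwarz inequality then gives
\begin{equation}
e_-\le\Big(\varrho^4+\frac{4\varrho^2}{1-\varrho^2}\Big)e_+
=\Big(\frac{16}{625}+\frac{16}{21}\Big)e_+\le e_+ ,
\end{equation}
which proves \eqref{passive}.

Now add the inequalities \eqref{contractive} for all the constituent surfaces.
Split each side into the contributions of the remaining (external) punctures and
the sewn (internal) ones. By \eqref{passive}, $E_-^{\rm int}\le E_+^{\rm int}$, and so
\begin{equation}\label{key}
E_+^{\rm ext}+\tfrac12E_+^{\rm int}\le\tfrac12E_-^{\rm ext}.
\end{equation}
This contains \eqref{contractive} for the sewn surface. If $\gamma$ solves
\eqref{source} in $\cR$, then $E_-^{\rm ext}=0$, and \eqref{key} and \eqref{passive} force all
boundary values to vanish. Thus $\gamma$ vanishes on each constituent and on both
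halves of each neck, and all $\nu_a$ are zero. This proves the theorem.

The last step is the argument that shows that a network of passive elements is
passive \cite{Redheffer}. Its value here is that the constant in \eqref{key} does
not depend on the graph.

\subsection{Convergence of the sum over states}\label{sec:convergence}

We shall use graphs whose edges are $\theta[A]$, where $A$ is one of
\begin{equation}\label{edges}
\pi^0,\qquad X_0\pi^1,\qquad X\pi^1,\qquad (\Xi-\xi_0)\pi^1,
\end{equation}
possibly multiplied by $e^{-sL_0^+}$ or $b_0^+e^{-sL_0^+}$ with $s\ge0$. All of these are
averages of necks with $|p|=1/3$ and $|p'|=e^{-s}/3$, with additional insertions of
$\beta$, $\gamma$, $b$, $c$ and matter fields. For $X$ this is seen from \eqref{Xdef} and
$\delta'(\beta_0)=[\gamma_0,\delta(\beta_0)]$. The operator $X_0$ is the average of the local PCO $X(1)$ over
rotations of $w$, which change only the phases of $p$ and $p'$. In the same way,
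$\xi_0-\Xi$ is the average over rotations of
\begin{equation}\label{xiXi}
\xi(1)-\Xi=\int_0^1d\kappa\;\hat\beta\,\delta(\beta_0+\kappa\hat\beta),
\end{equation}
an identity derived in Appendix~\ref{app:Xi}.

Suppose that the vertices of the graph carry contractive blocks. By the sewing
theorem and Appendix~\ref{app:ghost}, the correlator on the sewn surface is
nonsingular. We claim that the sum over states converges to it.

The correlator is built from products of a $\beta\gamma$ factor and a matter-$bc$ factor.
By (W2) we need only consider the former. At fixed levels on the two ends of
each neck, its state sum is finite. This is because the neck operator has definite
ghost number, while at fixed level the ghost number is bounded above in picture
$-3/2$ and below in picture $-1/2$. Up to a fixed monomial, the state sum is thus a
power series in the variables $p^{1/2},p'^{1/2}$ of all the necks.

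By (W2), this series is the expansion of the $\beta\gamma$ correlator near the origin;
Appendix~\ref{app:ghost} extends this to blocks containing $\xi_y-\xi_{y'}$. By the sewing
theorem, the correlator is holomorphic on the whole product of punctured discs
\eqref{neck}. Its Laurent series converges there and must coincide with the power
series. Cauchy's estimates at $|p|=|p'|=2/5$ give absolute convergence for
$|p|,|p'|\le1/3$, jointly in all edges and uniformly on compact families of
vertices. Hence state sums may be reordered, and exchanged with the integrals
over vertex moduli, angles and $\kappa$.

\section{Construction of quantum string products}\label{sec:construction}

We first construct vertices $V^0_{g,n}$ that solve \eqref{QME} with $\Theta_0$, and then
transfer them to the restricted space. Unlike \cite{GKT}, we do not start from
products without PCOs, which are in general singular in loops \cite{EK}. For
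example, the tadpole without a PCO involves a torus with one puncture of picture
$0$. In the odd spin structure, $\gamma$ then has a constant zero mode for every
modulus.

\subsection{Parameter spaces}

Fix $0<\ell<2\,{\rm arcsinh}\,1$. Let $\cV_{g,n}$ be the space of hyperbolic surfaces with
$n$ geodesic boundaries of length $\ell$ and no shorter closed geodesic. We use the
following facts \cite{CZ}. The closed geodesics of length $\ell$ are simple and
disjoint, so $\cV_{g,n}$ is a compact orbifold with corners. Its boundary consists of
the surfaces with an interior geodesic of length $\ell$. Cutting along it identifies
the boundary with the twist-sewn lower spaces:
\begin{equation}\label{geomQME}
\partial\cV+\hbar\Delta\cV+\tfrac12\{\cV,\cV\}=0 .
\end{equation}
From now on the surfaces also carry a spin structure, so that we work on finite
covers of these spaces.

We attach collars to $\cV_{g,n}$, as in the Boardman-Vogt construction \cite{BV}. A
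point of $\cW_{g,n}$ is a surface in $\cV_{g,n}$ together with a number $t_e\in[0,1]$ for each
interior geodesic $e$ of length exactly $\ell$. We set $t_e=0$ for longer geodesics. The
space $\cW_{g,n}$ is compact and is glued from finitely many cells along the faces
$t_e=0$. Its boundary consists of the faces $t_e=1$. Cutting along $e$ identifies such a
face with the twist-sewn lower spaces $\cW$, so $\cW$ also satisfies \eqref{geomQME}.
Functions, sites and forms on $\cW_{g,n}$ are understood to be smooth on each cell and
to agree on common faces. Stokes' theorem and partitions of unity are then
available.

The \emph{data} of a vertex consist of three things.
\begin{itemize}
\item Functions $\lambda_e\ge0$ which vanish where $t_e=0$. We insert a flat cylinder of
length $\lambda_e$ at $e$, in units where the circumference is $2\pi$. We also attach a
half-infinite cylinder to each boundary. This defines a family of punctured
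surfaces over $\cW_{g,n}$.
\item Stub functions $\Lambda_i$. If $x_i$ is the coordinate on the $i$-th half-infinite cylinder
with $|x_i|=1$ on the boundary geodesic, the local coordinate is $z_i=e^{\Lambda_i}x_i$.
\item A PCO distribution $\cO$ on this family.
\end{itemize}
The data are required to be invariant under isomorphisms of spin surfaces,
including those that permute the punctures.

Where $t_e>0$ we can cut along $e$, take the data of the cut surface, and sew back
with $|zz'|=1$ and the original twist. The resulting \emph{sewn data} have
$\lambda_e=\Lambda+\Lambda'$, the sum of the two stubs. The other $\lambda$'s and $\Lambda$'s are inherited from
the pieces. The insertion is the product of those of the pieces, times $X_y$ on the
circle $|z|=1$ if $e$ is of type R. It has $K$ factors and satisfies
\eqref{distribution}.

Let $N=3g-3+n$ and $\tau_N=1-2^{-N-2}$. We look for data with two properties.
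\begin{itemize}
\item[(C)] Locally, $\cO$ is a sum of contractive blocks with form coefficients.
\item[(F)] Wherever $t_e>\tau_N$, the data equal the sewn data for $e$.
\end{itemize}

\subsection{Simple cases}\label{sec:simple}

\subsubsection{Cubic vertices}

For $N=0$ there is a single surface, the sphere with punctures at the cube roots
of unity. The NS-R-R vertex has $K=0$ and $\cO=1$. For the NS-NS-NS vertex we take
\begin{equation}\label{cubic}
\cO=\tfrac12\big(X_{y_+}+X_{y_-}\big),\qquad y_+=0,\qquad y_-=\infty,
\end{equation}
which is permutation invariant. Both choices are regular. By the stub lemma, (C)
holds for a sufficiently large constant stub. Condition (F) is empty.

\subsubsection{Tadpole vertex}

Here $K=1$, and there is at most one geodesic $e$. On the collar the sewn insertion
is $X^\sew=D\xi^\sew$. For an NS loop $\xi^\sew=\frac12(\xi_{y_+}+\xi_{y_-})$, and for an R loop $\xi^\sew$ is the
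average of $\xi$ over the sewing circle. We let $\lambda_e$ rise from zero to its sewn value
in the first part of the collar.

Put the puncture at the origin of the torus. A point $y\ne0$ can fail to be regular
only if it is a half-period. The eight points of order three are therefore
regular for every modulus and spin structure, and they form a modular invariant
set. Let $\xi^{\rm ref}$ be the average of $\xi_y$ over them, and let $X^{\rm ref}=D\xi^{\rm ref}$. Choose $\rho(t_e)$
rising from $0$ to $1$ in the second part of the collar. Then
\begin{equation}
\cO=\rho\,X^\sew+(1-\rho)X^{\rm ref}-d\rho\,(\xi^\sew-\xi^{\rm ref})
\end{equation}
is a PCO distribution.

It need not be contractive with the cubic stub. By the sewing theorem, however,
it is contractive with that stub in the third part of the collar, where $\rho=1$. We
use this part to interpolate from the cubic stub to a stub long enough for the
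whole family.

\subsection{General construction}\label{sec:general}

For $K\ge2$ the interpolation of PCOs needs higher corrections. They are supplied
by the following statement, proved in Appendix~\ref{app:extension}.

\begin{statement}{Extension lemma}
Consider a family of punctured spin surfaces over $B$.
(a) Let $A\subset U\subset B$, with $A$ closed and $U$ open, possibly empty. For each PCO
distribution on $U$, there is one on $B$ that agrees with it near $A$.
(b) Two PCO distributions on $B$ differ by $D\mathcal A$ for some insertion $\mathcal A$.
\end{statement}

We construct the data by induction on $N$. Cutting lowers $N$, and for each $N$ there
are finitely many types of vertices. Suppose that data with (C) and (F) are given
below $N$, and define open sets
\begin{equation}
U(\tau)=\{\,\max_et_e>\tau\,\}\subset\cW_{g,n}.
\end{equation}

On $U(\tau_{N-1})$, define $(\lambda^\sew,\Lambda^\sew,\cO^\sew)$ by cutting along any $e$ with
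$t_e>\tau_{N-1}$. The choice of $e$ does not matter. If $e$ and $e'$ both qualify, (F) for the
lower vertices shows that either choice gives the data obtained by cutting along
both. By (C) for the lower vertices and the sewing theorem, $\cO^\sew$ is a sum of
blocks that are contractive for the stubs $\Lambda^\sew$.

Choose $\tau_{N-1}<\tau'<\tau''<\tau_N$. We extend the data in three steps, using cutoff
functions with values in $[0,1]$ that are symmetric functions of the $t_e$.

\paragraph{Step 1: the surfaces.}
Let $\rho$ have support in $U(\tau_{N-1})$ and equal $1$ on $U(\tau')$. Set
$\lambda_e=\rho\,\lambda_e^\sew$. This defines the family of punctured surfaces over all of
$\cW_{g,n}$. Over $U(\tau')$ it is the sewn family.

\paragraph{Step 2: the PCOs.}
Apply the extension lemma on the quotient of $\cW_{g,n}$ by permutations of the
punctures. It gives an invariant PCO distribution $\cO$ that equals $\cO^\sew$ on
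$U(\tau'')$. Regularity does not depend on the local coordinates, so the stubs play no
role in this step.

\paragraph{Step 3: the stubs.}
Cover $\cW_{g,n}$ by the interiors of finitely many compact sets, on each of which $\cO$
is a finite sum of regular blocks. Their configurations form a compact family. By
part (b) of the stub lemma, they are all contractive for some constant stub
$\Lambda^{(N)}$. We also take $\Lambda^{(N)}$ larger than the bounded functions $\Lambda_i^\sew$. Let $\rho'$ have
support in $U(\tau'')$ and equal $1$ on $U(\tau_N)$, and set
\begin{equation}
\Lambda_i=\rho'\Lambda_i^\sew+(1-\rho')\Lambda^{(N)} .
\end{equation}

Property (F) holds by construction. On $U(\tau'')$ we have $\cO=\cO^\sew$ and
$\Lambda_i\ge\Lambda_i^\sew$, so (C) holds there by part (a) of the stub lemma. Outside the
support of $\rho'$ we have $\Lambda_i=\Lambda^{(N)}$, so (C) holds there too. These two open sets
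cover $\cW_{g,n}$, and the induction is complete. No lower vertex has been changed.

\medskip
We now define
\begin{equation}\label{V0}
V^0_{g,n}=\int_{\cW_{g,n}}\surf{\cO} .
\end{equation}
The integrand is nonsingular and the domain is compact. The invariance of the
data makes $V^0_{g,n}$ graded symmetric. From \eqref{BRST}, $D\cO=0$ and Stokes' theorem,
\begin{equation}
V^0_{g,n}\bd Q=-\int_{\partial\cW_{g,n}}\surf{\cO}.
\end{equation}
On a face $t_e=1$, property (F) says that the integrand is the correlator of the
twist-sewn lower vertices, with $X_0$ inserted if $e$ is of type R. By (C) and
Section~\ref{sec:convergence}, it equals the convergent sum over states. By (W2),
the twist integral and the sum over spin structures give the edge $\Theta_0$. In view of
\eqref{geomQME}, the nonseparating and separating faces give the second and third
terms of \eqref{QMEcomp}. Hence $Z^0=e^{V^0/\hbar}$ satisfies
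\begin{equation}\label{QME0}
Z^0(\bd Q+\hbar\bd\Theta_0)=0 .
\end{equation}
The edges of any Siegel-gauge graph are of the type \eqref{edges}, so
Section~\ref{sec:convergence} applies to it. This proves the first two parts of
the main result in Sen's formulation.

\subsection{Transfer to the restricted Hilbert space}\label{sec:transfer}

The difference $\Xi-\xi_0$ acts within the small Hilbert space. Define the even
element
\begin{equation}
\sigma=\theta\big[(\Xi-\xi_0)\pi^1\big],\qquad Q\sigma=\Theta-\Theta_0 ,
\end{equation}
where we used \eqref{Qtheta}. It follows that
\begin{equation}\label{intertwine}
e^{\hbar\bd\sigma}(\bd Q+\hbar\bd\Theta)=(\bd Q+\hbar\bd\Theta_0)\,e^{\hbar\bd\sigma}.
\end{equation}
We define the vertices of the restricted theory by
\begin{equation}\label{transfer}
Z=e^{V/\hbar}=Z^0e^{\hbar\bd\sigma}.
\end{equation}
Such exponentials are familiar from homotopy transfer of quantum $L_\infty$ algebras
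\cite{DJP}. Here \eqref{transfer} takes the place of the $IBL_\infty$-transfer of
\cite{GKT}.

Explicitly, $V_{g,n}$ is the sum over connected graphs of total genus $g$ with $n$ legs,
with vertices $V^0$ and edges $\sigma$. There are finitely many such graphs, because
$2g-2+n$ is additive over the vertices. For instance,
\begin{equation}
V_{0,3}=V^0_{0,3},\qquad V_{1,1}=V^0_{1,1}+V^0_{0,3}\,\bd\sigma .
\end{equation}
Each graph is nonsingular and convergent by Section~\ref{sec:convergence}, and
their sum is graded symmetric.

Equations \eqref{QME0} and \eqref{intertwine} give \eqref{QME}. To justify this
with infinitely many states, cut off the level in $\sigma$. The cutoff commutes with $Q$,
so \eqref{intertwine} holds with $\Theta$ replaced by $\Theta_0+Q\sigma$. Every term is a graph
with edges \eqref{edges}, and absolute convergence allows the cutoff to be
removed.

The products \eqref{products} are therefore cyclic, and both components of
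\eqref{qL} hold as equalities. A Feynman graph of the action \eqref{action} is a
finite sum of graphs with vertices $V^0$ and edges \eqref{edges}. It is thus free of
spurious poles, and its state sums converge.

\subsection{Dependence on the choices}

Take two sets of data satisfying (C) and (F). We repeat the induction on
$\cW_{g,n}\times[0,1]$, with coordinate $v$ on the interval. We replace $\tau_N$ by $\tau_{N+1}$ and
use $U(\tau)=\{\max(t_e,v,1-v)>\tau\}$. On $U(\tau_N)$ the data are prescribed by sewing
and, near $v=0$ and $v=1$, by the two given sets. These prescriptions agree on their
overlaps and are contractive, so the three steps apply as before.

Integration over $\cW_{g,n}$ now gives a form $V^0_v+dv\,J_v$ on the interval. The
derivation of \eqref{QME0} acquires one more term, from the derivative along $v$ in
\eqref{BRST}. Its $dv$ component is
\begin{equation}
\partial_vZ^0_v=-\hbar^{-1}(J_vZ^0_v)(\bd Q+\hbar\bd\Theta_0).
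\end{equation}
This is the change of the action under an infinitesimal BV canonical
transformation \cite{HZ}. Multiplying by $e^{\hbar\bd\sigma}$ and using \eqref{intertwine}
gives an equation of the same form for the restricted theory.

\subsection{Type II strings}\label{sec:typeII}

There are now two spin structures and two superghost systems. A block has $K$
holomorphic and $\bar K$ antiholomorphic factors. We call it regular, or contractive,
if it is so in each chirality. The superghost correlators factorize, and operators
of opposite chirality have no singularity with each other. Thus
Section~\ref{sec:sewing} applies to each chirality separately. The proof of the
extension lemma applies to the $K+\bar K$ factors together. In Step 3 we choose
$\Lambda^{(N)}$ large enough for both chiralities.

In the four sectors, $\cG_0=1,X_0,\bar X_0,X_0\bar X_0$ and $\cG=1,X,\bar X,X\bar X$. The R-NS and
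NS-R components of $\sigma$ are as before. The R-R component is
\begin{equation}
\theta\big[(\Xi-\xi_0)\bar X+X_0(\bar\Xi-\bar\xi_0)\big],
\end{equation}
whose BRST variation is $\theta[X\bar X-X_0\bar X_0]$. In each chirality every edge is of the
type \eqref{edges}. The arguments of this section and the next therefore hold for
type II strings.

\section{Amplitudes at all loop orders}\label{sec:amplitudes}

Let $\Psi$ be a product of external states that are BRST closed and annihilated by
$b_m$ and $\bar b_m$ for $m\ge0$. Then $\surf{\cO}\Psi$ does not depend on the local coordinates.
Let $\cM_{g,n}$ be the moduli space of spin surfaces. By the extension lemma it carries
a PCO distribution $\cO'$, and the first-quantized amplitude is
\begin{equation}\label{first}
\int_{\cM_{g,n}}\surf{\cO'}\Psi .
\end{equation}
More generally, let $f:B\to\cM_{g,n}$ be a proper map of degree one, and let $\cO$ be a
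PCO distribution over $B$. The extension lemma gives $\cO-f^*\cO'=D\mathcal A$. Then
\eqref{BRST} gives
\begin{equation}\label{exact}
\surf{\cO}\Psi=f^*\surf{\cO'}\Psi-d\surf{\mathcal A}\Psi .
\end{equation}
The last form is nonsingular on $B$. Hence the integral over $B$ equals \eqref{first}
up to a boundary term at degenerate surfaces.

This includes the prescription of \cite{SW}. In the notation of \cite{EK}, that
prescription assigns insertions $X_{\alpha_0\cdots\alpha_k}$ to the codimension $k$ faces of a dual
triangulation, with $DX_{\alpha_0\cdots\alpha_k}=\sum_i(-1)^iX_{\alpha_0\cdots\hat\alpha_i\cdots\alpha_k}$. They are
sums of regular blocks by condition (3.2) of \cite{SW}. Form $B$ by replacing each
face by its product with a $k$-simplex, with barycentric coordinates $\rho_\alpha$. Then
\begin{equation}
\cO=\sum_k(-1)^{k(k+1)/2}\sum_{\alpha_0,\dots,\alpha_k}
\rho_{\alpha_0}d\rho_{\alpha_1}\cdots d\rho_{\alpha_k}\,X_{\alpha_0\cdots\alpha_k}
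\end{equation}
satisfies \eqref{distribution}, and integration over the simplices returns the sum
over faces.

\subsection{Amplitudes in Sen's formulation}

We cut off the Schwinger parameters at $T$. The Siegel-gauge propagator is $-P_0$,
where
\begin{equation}
P_0=\theta[h\cG_0],\qquad h=b_0^+\int_0^Tds\,e^{-sL_0^+},\qquad [Q,h]=1-e^{-TL_0^+}.
\end{equation}
The amplitudes are the connected part of $Z^0e^{-\hbar\bd P_0}$.

Define $\cF_{g,n}$ like $\cW_{g,n}$, but with $t_e\in[0,\infty)$. Cutting along all $e$ with $t_e\ge1$
identifies a point of $\cF_{g,n}$ with a point in the integration region of a Feynman
graph, with Schwinger parameters $s_e=t_e-1$. We place the $X_0$ of each R propagator
on its middle circle. By (F), the data of the different graphs agree at $t_e=1$. They
therefore define a map $f:\cF_{g,n}\to\cM_{g,n}$ and a PCO distribution $\cO$ on $\cF_{g,n}$. By
Section~\ref{sec:convergence}, the amplitude is the integral of $\surf{\cO}\Psi$ over the
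region $s_e\le T$.

The cylinder inserted at $e$ has length $t_e$ plus a bounded function. Hence $f$ is
proper, and deforming these lengths linearly to $t_e$ is a proper homotopy. The
deformed map is the lift to spin surfaces of the map defined by the Feynman graphs
of the bosonic vertices $\cV$. The latter has degree one by section 2.4 of \cite{CZ}.
So $f$ has degree one, and \eqref{exact} shows that the amplitude agrees with
\eqref{first} up to terms on the faces $s_e=T$.

\subsection{Amplitudes in the restricted Hilbert space}

Now the propagator is $-P$ with $P=\theta[h\cG]$, and the amplitudes are the connected
part of $Ze^{-\hbar\bd P}=Z^0e^{\hbar(\bd\sigma-\bd P)}$. Let a superscript $T$ denote an extra
factor $e^{-TL_0^+}$ on an edge, and put $\chi=\theta[h(\Xi-\xi_0)\pi^1]$. Equation
\eqref{Qtheta} gives
\begin{equation}
\sigma-P=-P_0+\sigma^T+Q\chi,\qquad QP_0=\Theta_0-\Theta_0^T .
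\end{equation}
By the second relation and \eqref{QME0}, the form $\mathcal Z=Z^0e^{-\hbar\bd P_0}$ obeys
$\mathcal Z\bd Q=-\hbar\mathcal Z\bd\Theta_0^T$. We also have
\begin{equation}
e^{\hbar[\bd Q,\bd\chi]}=1+[\bd Q,\bd\mu],\qquad
\bd\mu=\hbar\bd\chi\int_0^1dv\,e^{v\hbar[\bd Q,\bd\chi]} .
\end{equation}
Using $\bd Q\Psi=0$, we obtain the exact relation
\begin{equation}
Ze^{-\hbar\bd P}\Psi=\mathcal Z\Psi-\hbar\,\mathcal Z\bd\Theta_0^T\bd\mu\Psi
+\mathcal Z\big(e^{\hbar\bd\sigma^T}-1\big)e^{\hbar[\bd Q,\bd\chi]}\Psi .
\end{equation}
All edges here are of the type \eqref{edges}, so every term is nonsingular and
convergent. Each graph in the last two terms has an edge of length $T$, and is thus
a boundary term. Taking connected parts, we find that the two formulations have
the same amplitudes up to such terms. This completes the proof of the main
result.

\section{Discussion}\label{sec:discussion}

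We have constructed exactly cyclic quantum actions for heterotic and type II
strings whose Feynman graphs never meet a spurious pole. Although spurious poles
depend on the global geometry of a surface, the condition \eqref{contractive} on
the individual vertices excludes them from all graphs. It also holds automatically
on the boundary of each new vertex, and this is what allows the induction to
continue. The sewing theorem does not use hyperbolic geometry, so it can serve as
a test for other vertices as well.

The result has several limits. The stubs $\Lambda^{(N)}$ are finite but come from a
compactness argument, and we have no bound on their growth with $N$. The example in
Section~\ref{sec:contractive} shows that growth is unavoidable for some placements
of the PCOs. We do not know whether a better placement allows a bounded stub. The
Feynman graphs cover moduli space with degree one, which suffices for the
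amplitudes, but we have not shown that the covering is one-to-one. Our products
differ from those of \cite{GKT} already at tree level, and we do not decide
whether those particular products are cyclic.

Finally, we have not analyzed the boundary terms as $T\to\infty$. They belong to the
infrared physics of tadpoles and mass renormalization, which depends on the
background. The action constructed here gives pole-free off-shell Feynman rules
with which these effects can be studied at any loop order.

\appendix

\section{Superghost correlators}\label{app:ghost}

The $\beta\gamma$ path integral with delta function insertions is a Gaussian integral
\cite{VV,Witten}. Put the picture vacua at the punctures and introduce a source $j$
for $\gamma$. Integration over $\gamma$ sets
\begin{equation}
\beta=\beta_x=\beta_j+\sum_bx_b\phi_b,
\end{equation}
where $\beta_j$ is a particular solution of the equation of motion with source $j$. It
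exists because $\gamma$ has no zero mode. For a polynomial $F$,
\begin{equation}\label{Gauss}
\Big\langle e^{\gamma[j]}F(\beta)\prod_{a=1}^K\delta(\beta[u_a])\Big\rangle
=Z_\Sigma\int d^Kx\,F(\beta_x)\prod_a\delta(\beta_x[u_a])
=\frac{Z_\Sigma\,F(\beta_{x(u)})}{\det\phi_b[u_a]} .
\end{equation}
Here $x(u)$ solves the linear equations $\beta_x[u_a]=0$, and $Z_\Sigma$ is the inverse
determinant of the nonzero modes. Locally, $Z_\Sigma$, $\phi_b$ and $\beta_j$ are holomorphic in
the plumbing parameters. Excited states and the remaining factors in a PCO are
produced by contour integrals of $\beta$ and $\gamma$. Therefore the only denominators are
powers of $\det\phi_b[u_a]$.

Now let the first $k$ factors of a block be
\begin{equation}
\xi(y_a)-\xi(y_a')=\int_{y_a'}^{y_a}dy\,\partial\beta(y)\,\delta(\beta(y)).
\end{equation}
Suppose first that each $y_a'$ is close to $y_a$ and that the configuration is regular.
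The other $K-k$ delta functions restrict $x$ to a complex affine space $\mathbb A$ of
dimension $k$, with a constant holomorphic volume form ${\rm vol}$. The equations
$\beta_x(y)=0$ at the $k$ integration points define a map $x:[0,1]^k\to\mathbb A$ from the
product of the paths. Differentiating these equations gives
\begin{equation}
\partial\beta_x(y)\,dy=-\sum_b\phi_b(y)\,dx_b .
\end{equation}
The resulting Jacobian cancels the determinant from the $k$ delta functions. Up to
a fixed sign, the correlator is thus $Z_\Sigma\int x^*(F\,{\rm vol})$.

The map $x$ sends each face of the cube into one of the complex hyperplanes
$\beta_x(y_a)=0$ or $\beta_x(y_a')=0$. Let $\tilde x$ be the multilinear map that agrees with $x$ at
the $2^k$ corners. It sends each face into the same hyperplane, and so does the
linear homotopy from $x$ to $\tilde x$. The form $F\,{\rm vol}$ is closed and vanishes on complex
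hyperplanes. By Stokes' theorem, the correlator is
\begin{equation}\label{corner}
\pm Z_\Sigma\int_{[0,1]^k}\tilde x^*(F\,{\rm vol}).
\end{equation}
The integral is a polynomial in the corner values of $x$. It gives the continuation
to arbitrary end points. This continuation is single valued, and it is holomorphic
whenever the $2^k$ corner configurations are regular. Averaging over circles shows
that every regular block is nonsingular. The argument allows the neck functionals
\eqref{neckop} among the last $K-k$ factors.

It remains to identify the expansion in plumbing parameters with the state sum,
for blocks that contain differences of $\xi$. For nearby end points, this follows by
integrating the expansion in (W2). The Laurent coefficients can be computed on an
arbitrarily small torus in the plumbing parameters. Small parameters amount to
long stubs, so the stub lemma and the sewing theorem show that these coefficients
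are holomorphic in the end points wherever the unsewn configurations are regular.
By \eqref{corner}, the same holds for the terms of the state sum. This set of end
points is the complement of a complex hypersurface and is connected. The two
series therefore agree on all of it.

\section{Proof of the extension lemma}\label{app:extension}

The proof rests on a general position argument of the kind used in \cite{SW}. We
first show that, for an insertion $\mathcal B$,
\begin{equation}\label{acyclic}
\sq\mathcal B=0,\quad \epsilon(\mathcal B)=0\qquad\Longrightarrow\qquad
\mathcal B=\sq\mathcal A\quad\text{for some insertion }\mathcal A .
\end{equation}
Since $\sq$ is linear over functions, local solutions can be patched with a partition
of unity. At an orbifold point we also average over the finite automorphism group.
So it suffices to work near one point $b\in B$. By expanding the coefficients in
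linearly independent germs of forms, we may assume that they are constants. By
graded symmetrization, we may also treat the $K$ factors of a block as ordered.

For each $a$, let $r_a$ be a map from sites to sites, acting on the $a$-th factor. On
that factor define
\begin{equation}
h_aX_y=\xi_y-\xi_{r_ay},\qquad h_a(\xi_y-\xi_{y'})=0 .
\end{equation}
Then $\sq h_a+h_a\sq=1-r_a$. Consequently
\begin{equation}\label{homotopy}
H=\sum_ar_1\cdots r_{a-1}h_a,\qquad \sq H+H\sq=1-r_1\cdots r_K .
\end{equation}
We use this twice. Each time we check that the blocks produced are regular at $b$,
and hence near $b$.

First let $r_a$ fix each point site and send each circle to a point site that lies on
it at $b$. No new configuration appears at $b$. Up to a $\sq$-exact term, we may thus
assume that $\mathcal B$ contains only point sites. It then has finitely many configurations
$(y_1,\dots,y_K)$ at $b$.

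Next let $r_a$ send every site to one point $\hat y_a$. The new configurations arise from
the old ones by replacing $y_a$ with $\hat y_a$ for $a$ in some subset. For each old
configuration and each subset, the determinant \eqref{regular} is holomorphic in
$(\hat y_1,\dots,\hat y_K)$. It is not identically zero, since it is nonzero at $\hat y=y$. We can
therefore choose $\hat y$ so that all these finitely many determinants are nonzero, and
extend the $\hat y_a$ to sites near $b$. Since
\begin{equation}
r_1\cdots r_K\,\mathcal B=\epsilon(\mathcal B)\,X_{\hat y_1}\cdots X_{\hat y_K}=0,
\end{equation}
Eq.~\eqref{homotopy} proves \eqref{acyclic}.

For part (a), let $\cO'$ be the given distribution on $U$. We must solve
\begin{equation}
\epsilon(\cO_0)=1,\qquad \sq\cO_{k+1}=d\cO_k .
\end{equation}
Every surface has regular configurations, because the $\phi_b$ are linearly
independent. With a partition of unity, we combine local products
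$X_{y_1}\cdots X_{y_K}$ and $\cO_0'$ into an $\cO_0$ that has $\epsilon(\cO_0)=1$ and equals $\cO'_0$ near $A$.

Suppose that $\cO_0,\dots,\cO_k$ have been found and agree with $\cO'$ on an open
neighborhood $U_k$ of $A$. Then $\sq\,d\cO_k=-d\,\sq\cO_k=0$ and $\epsilon(d\cO_k)=0$. So
$d\cO_k=\sq\mathcal A$ by \eqref{acyclic}. Let $\rho_k$ have support in $U_k$ and equal $1$ near $A$.
Then
\begin{equation}
\cO_{k+1}=\rho_k\cO'_{k+1}+(1-\rho_k)\mathcal A
\end{equation}
solves the next equation and agrees with $\cO'_{k+1}$ near $A$. A block has at most $K$
differences of $\xi$, so at $k=K$ the same argument gives $d\cO_K=0$. This proves (a).

For part (b), let $\mathcal B$ be the difference of the two distributions. It obeys $D\mathcal B=0$
and $\epsilon(\mathcal B)=0$. Its component with the fewest differences of $\xi$ is $\sq$-closed, and so
equals $\sq\mathcal A$ for some $\mathcal A$. Then $\mathcal B-D\mathcal A$ has the same two properties and starts with
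one more difference of $\xi$. After at most $K+1$ steps nothing remains.

\section{Derivation of Eq.~(\ref{xiXi})}\label{app:Xi}

We use $[\gamma_m,\beta_n]=\delta_{m+n,0}$ and $\beta(1)=\beta_0+\hat\beta$. The identifications
$\xi(1)={\rm H}(\beta(1))$ and $\Xi={\rm H}(\beta_0)$ mean that both operators commute with all $\beta_m$, and
that
\begin{equation}
[\gamma_m,\xi(1)-\Xi]=\delta(\beta_0+\hat\beta)-\delta_{m,0}\,\delta(\beta_0).
\end{equation}
Let $I$ be the right-hand side of \eqref{xiXi}, defined by its expansion in $\kappa$.
Between Fock states only finitely many terms of this expansion contribute. The
operator $I$ commutes with all $\beta_m$, and
\begin{align}
[\gamma_0,I]&=\int_0^1d\kappa\,\partial_\kappa\delta(\beta_0+\kappa\hat\beta)
=\delta(\beta_0+\hat\beta)-\delta(\beta_0),\\
[\gamma_m,I]&=\int_0^1d\kappa\,\partial_\kappa\big(\kappa\,\delta(\beta_0+\kappa\hat\beta)\big)
=\delta(\beta_0+\hat\beta)\qquad(m\ne0).
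\end{align}
Hence $\xi(1)-\Xi-I$ maps picture $-3/2$ to picture $-1/2$ in the small Hilbert space
and commutes with all superghost modes. The vacuum of picture $-3/2$ is annihilated
by $\gamma_0$, and so is its image. In picture $-1/2$, however, $\gamma_0$ is a creation operator
and has no kernel. The image of the vacuum is therefore zero, and the operator
vanishes on the whole Fock space.

\begin{thebibliography}{99}

\bibitem{Zwiebach}
B.~Zwiebach, ``Closed string field theory: Quantum action and the B-V master
equation,'' arXiv:hep-th/9206084.

\bibitem{Markl}
M.~Markl, ``Loop homotopy algebras in closed string field theory,''
arXiv:hep-th/9711045.

\bibitem{CZ}
K.~Costello and B.~Zwiebach, ``Hyperbolic string vertices,'' arXiv:1909.00033.

\bibitem{FMS}
D.~Friedan, E.~Martinec and S.~Shenker, ``Conformal invariance, supersymmetry and
string theory,'' Nucl.\ Phys.\ B {\bf 271} (1986) 93.

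\bibitem{EKSclosed}
T.~Erler, S.~Konopka and I.~Sachs, ``NS-NS sector of closed superstring field
theory,'' arXiv:1403.0940.

\bibitem{KShet}
H.~Kunitomo and T.~Sugimoto, ``Heterotic string field theory with cyclic
$L_\infty$ structure,'' arXiv:1902.02991.

\bibitem{KSII}
H.~Kunitomo and T.~Sugimoto, ``Type II superstring field theory with cyclic
$L_\infty$ structure,'' arXiv:1911.04103.

\bibitem{VV}
E.~Verlinde and H.~Verlinde, ``Multiloop calculations in covariant superstring
theory,'' Phys.\ Lett.\ B {\bf 192} (1987) 95.

\bibitem{GKT}
Y.~Gen, H.~Kunitomo and J.~Totsuka, ``Quantum action for heterotic string field
theory with quantum $L_\infty$ structure,'' arXiv:2611.07635.

\bibitem{SenBV}
A.~Sen, ``BV master action for heterotic and type II string field theories,''
arXiv:1508.05387.

\bibitem{SenOff}
A.~Sen, ``Off-shell amplitudes in superstring theory,'' arXiv:1408.0571.

\bibitem{SW}
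A.~Sen and E.~Witten, ``Filling the gaps with PCO's,'' arXiv:1504.00609.

\bibitem{EK}
T.~Erler and S.~Konopka, ``Vertical integration from the large Hilbert space,''
arXiv:1710.07232.

\bibitem{review}
C.~de Lacroix, H.~Erbin, S.~P.~Kashyap, A.~Sen and M.~Verma, ``Closed superstring
field theory and its applications,'' arXiv:1703.06410.

\bibitem{EKStad}
T.~Erler, S.~Konopka and I.~Sachs, ``One loop tadpole in heterotic string field
theory,'' arXiv:1704.01210.

\bibitem{Pius}
R.~Pius, ``Quantum closed superstring field theory and hyperbolic geometry I:
Construction of string vertices,'' arXiv:1808.09441.

\bibitem{JM}
B.~Jur\v{c}o and K.~M\"unster, ``Type II superstring field theory: Geometric
approach and operadic description,'' arXiv:1303.2323.

\bibitem{MZ}
S.~F.~Moosavian and Y.~Zhou, ``On the existence of heterotic-string and
type-II-superstring field theory vertices,'' arXiv:1911.04343.

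\bibitem{KO}
H.~Kunitomo and Y.~Okawa, ``Complete action for open superstring field theory,''
arXiv:1508.00366.

\bibitem{EOT}
T.~Erler, Y.~Okawa and T.~Takezaki, ``Complete action for open superstring field
theory with cyclic $A_\infty$ structure,'' arXiv:1602.02582.

\bibitem{Witten}
E.~Witten, ``Superstring perturbation theory revisited,'' arXiv:1209.5461,
section 10.

\bibitem{Fay}
J.~D.~Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics
{\bf 352}, Springer (1973).

\bibitem{Redheffer}
R.~Redheffer, ``On the relation of transmission-line theory to scattering and
transfer,'' J.\ Math.\ and Phys.\ {\bf 41} (1962) 1.

\bibitem{BV}
J.~M.~Boardman and R.~M.~Vogt, {\it Homotopy Invariant Algebraic Structures on
Topological Spaces}, Lecture Notes in Mathematics {\bf 347}, Springer (1973).

\bibitem{DJP}
M.~Doubek, B.~Jur\v{c}o and J.~Pulmann, ``Quantum $L_\infty$ algebras and the
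homological perturbation lemma,'' arXiv:1712.02696.

\bibitem{HZ}
H.~Hata and B.~Zwiebach, ``Developing the covariant Batalin-Vilkovisky approach to
string theory,'' arXiv:hep-th/9301097.

\end{thebibliography}

\end{document}
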